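\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The transition to nowhere-differentiability]
{The transition to nowhere-differentiability for Fourier series with power frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nowhere-differentiability, Riemann's function, Weyl sums, van der Corput duality, additive energy}

\begin{document}

\begin{abstract}
For all real $p>1$ and $q>1$, the series $\sum n^{-p}\exp(2\pi i n^qx)$ is shown to be differentiable almost everywhere if $p>q+\frac12$, almost nowhere if $p\le q+\frac12$, and nowhere if $p\le\max(\frac32,q-\frac12)$. The last bound is sharp precisely when $q$ or $q/(q-1)$ is an integer. In a range above it, all points of differentiability are determined, which gives a theorem of Hardy--Gerver type for every exponent. The proofs use a duality between conjugate exponents. Combined with Gaussian averages, this duality also reduces the loss $N^\eps$ in a counting estimate of Robert and Sargos to the optimal $\log N$. Sharp results are included for frequencies of almost linear growth.
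\end{abstract}
\maketitle

\section{Introduction}

According to Weierstrass, Riemann offered $\sum n^{-2}\sin(n^2t)$ as a continuous function without a derivative. Writing $e(x)=\exp(2\pi ix)$, one can embed it in the family
\begin{equation}
 F(x)=F_{p,q}(x)=\sum_{n=1}^\infty \frac{e(n^qx)}{n^p},\qquad p>1,\quad q>1 .
\end{equation}
Below $f$ stands for any one of $F$, $\Re F$, $\Im F$, and derivatives are finite and two-sided. Riemann's example was settled in \cite{Har,Ger70}:

\begin{thm}[Hardy 1916, Gerver 1970--71]
The function $\Im F_{2,2}$ is differentiable at $x$ if and only if $x=a/(2b)$ with odd integers $a$, $b$.
\end{thm}

The proofs depend on the theta function or on quadratic Gauss sums. For general real exponents, Johnsen \cite{Joh} isolated one term of the series at a time and found that $f$ is nowhere differentiable for $p\le q-1$ (cf.\ also \cite{Lut}). On the other hand $F\in C^1(\R)$ for $p>q+1$. He left open where the transition takes place between these bounds, and whether it is gradual. More is known for integer $q$; this is reviewed in Section~\ref{final-sect}.

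The purpose of this paper is to locate the transition for every real $q>1$. It is described by the numbers
\begin{equation}
\begin{gathered}
 q'=\frac q{q-1},\qquad Q=\max(q,q'),\qquad \eta=\frac1{(Q+3)^2},\\
 \alpha=\frac{p-\frac12}{q},\qquad
 \theta=Q(1-\alpha)=\frac{q+\frac12-p}{\min(1,q-1)} .
\end{gathered}
\end{equation}
As $p$ decreases from $q+\frac12$ to $\max(\frac32,q-\frac12)$, the number $\theta$ increases from $0$ to $1$.

Gerver's points are generalised as follows. For $x>0$ define the \emph{dual point} $x^*>0$ by
\begin{equation}
 (qx)^{1/q}(q'x^*)^{1/q'}=1 .
\end{equation}
For an integer $q\ge2$, let $G_q$ be the set of fractions $a/r$ with $\sum_{n=1}^re(an^q/r)=0$. It contains $a/(2b)$ for all odd $a$, $b$, because $n\mapsto n+b$ then changes the sign of each term. For non-integer $q>2$ let $G_q=\emptyset$, and for $q<2$ let $G_q=\{x\ne0: |x|^*\in G_{q'}\}$. Thus $G_q$ is countable and dense if $Q$ is an integer, and empty otherwise.

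\begin{thm}\label{main-thm}
Let $p>1$, $q>1$, and let $E$ be the set of points at which $f$ is differentiable.
\begin{itemize}
\item[(i)] If $\theta<0$, ie $p>q+\frac12$, then $E$ has full measure.
\item[(ii)] If $\theta\ge0$, then $E$ has measure zero. For $0<\theta<1$ its Hausdorff dimension is at most $(2-2\theta)/(2-\theta)$.
\item[(iii)] If $\theta<1$, then $E\supset G_q$. If $1-\eta\le\theta<1$, then $E=G_q$.
\item[(iv)] If $\theta\ge1$, ie $p\le\max(\frac32,q-\frac12)$, then $E$ is empty.
\end{itemize}
\end{thm}

So the transition in measure is abrupt, and it occurs on the line $p=q+\frac12$. The disappearance of the last points depends on the arithmetic nature of $q$, as (iii) and (iv) show at once:

\begin{cor}
Let $p_*(q)$ be the supremum of the $p$ for which $f$ is nowhere differentiable. If $q$ or $q'$ is an integer, then $p_*(q)=\max(\frac32,q-\frac12)$. For all other $q$ it is larger than this by at least $\eta\min(1,q-1)$. Hence $p_*$ is discontinuous at $q=k$ and at $q=k/(k-1)$ for every integer $k\ge2$.
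\end{cor}

\begin{exmp}
For $q=\frac32$ one has $x^*=4/(27x^2)$. So for every $p>\frac32$ the function $F_{p,3/2}$ is differentiable on a dense set, which includes $x=\sqrt8$, where $x^*=\frac1{54}$. Yet $F_{1.51,\,q}$ is nowhere differentiable for all $q\ne\frac32$ sufficiently close to $\frac32$. Thus slower growth of the frequencies can destroy all points of differentiability.
\end{exmp}

The deepest part of Theorem~\ref{main-thm} is (ii), in particular its endpoint $\theta=0$. It requires a refined form of the next result, in which a loss larger than $\log N$ by any power of $\log N$ would be too much.

\begin{thm}\label{RS-thm}
Let $q>1$, $N\ge2$, $\delta\ge0$. The number of integers $n_1,\dots,n_4\in\,]N,2N]$ with
$|n_1^q+n_2^q-n_3^q-n_4^q|\le\delta N^q$ is at most $C_q(N^2\log N+\delta N^4)$.
\end{thm}

Robert and Sargos \cite{RS} obtained $N^{2+\eps}+\delta N^{4+\eps}$. It is classical that the logarithm is needed for $q=2$, $\delta=0$.

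The starting point is simple. Call $w\in C_0^\infty(\,]0,\infty[\,)$ a \emph{weight}, and put
\begin{equation}
 S_w(N,x)=N^{-1/2}\sum_{n\ge1}w(n/N)\,e(n^qx)\qquad (N>0).
\end{equation}
With $\hat\chi(\xi)=\int\chi(z)e(-z\xi)\,dz$, define $\chi$ by $\hat\chi(\xi)=\xi^{p/q}w(\xi^{1/q})$ for $\xi>0$ and $\hat\chi(\xi)=0$ otherwise. Termwise integration gives
\begin{equation}\label{conv-eq}
 \int\chi(z)F(y-zN^{-q})\,dz=N^{-q\alpha}S_w(N,y).
\end{equation}
In \cite{Joh} the cut-off is so narrow that only one term survives. Here all the terms are kept. If $F$ is differentiable at $x$, then \eqref{conv-eq} is $o(N^{1-q})$ for $|y-x|\le CN^{1-q}$. But on this interval the exponentials are almost orthogonal when $C$ is large, so $S_w$ has mean square bounded below. Hence $p>q-\frac12$. All further progress comes from averaging over shorter intervals, and from exchanging $q$ with $q'$.

This exchange is set up in Section~\ref{dual-sect}. Parts (iii) and (iv) are proved in Section~\ref{point-sect}, Theorem~\ref{RS-thm} in Section~\ref{gauss-sect}, and parts (i) and (ii) in Section~\ref{exc-sect}. Frequencies such as $n\log n$ and $n\log\log n$ are treated in Section~\ref{slow-sect}.

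\section{Microlocalisation and duality}\label{dual-sect}

As usual $A\ll B$ means $A=O(B)$, and $A\asymp B$ means $A\ll B\ll A$. A family of weights is \emph{bounded} if the supports lie in one compact subset of $]0,\infty[\,$ and the derivatives of each order are uniformly bounded. One writes $f\in C^\gamma(x)$ if $f(x+h)-P(h)=O(|h|^\gamma)$ for a polynomial $P$ of degree at most $\gamma$. The supremum of such $\gamma$ is the H\"older exponent $H(x)$.

Say that $x$ is \emph{$\gamma$-regular} for the pair $(q,\alpha)$ if, uniformly for $w$ in each bounded family,
\begin{equation}\label{reg-eq}
 S_w(N,x+h)=O\big(N^{q\alpha}(N^{-q}+|h|)^\gamma\big)\qquad\text{for } N\to\infty,\ h\to0 .
\end{equation}
Say that $x$ is \emph{flat} if this holds for $\gamma=1$ with $o$ instead of $O$. The first lemma is a version of the usual wavelet criterion, cf.\ \cite{Jaf}.

\begin{lem}\label{micro-lem}
If $f\in C^\gamma(x)$, then $x$ is $\gamma$-regular. If $f$ is differentiable at $x$, then $x$ is flat. Conversely, if $x$ is $\gamma$-regular, then $F\in C^\beta(x)$ for all $\beta<\gamma$.
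\end{lem}

\begin{proof}
Since $\hat\chi$ vanishes on the negative axis, $\overline F$ gives $0$ in \eqref{conv-eq}. So $F$ may be replaced there by $2\Re F$ or $2i\Im F$. All moments of $\chi$ vanish, so any polynomial may be subtracted from $f$. As $\chi$ stays in a bounded subset of the Schwartz space, the first claim follows. If $f'(x)$ exists, then
$|f(x+u)-f(x)-f'(x)u|\le|u|\,\omega(|u|)$ with $\omega$ bounded, increasing and $\omega(0+)=0$. The second claim then follows by majorised convergence.

For the converse one can decrease $\gamma$ and assume $k<\gamma<k+1$ for an integer $k$. Take a weight $w_0$ with $\sum_{j\ge0}w_0(u/2^j)=1$ for $u\ge1$, and split $F=\sum F_j$ accordingly. Put $N=2^j$, $\lambda=N^q$. For the weights $u^{lq-p}w_0(u)$, \eqref{reg-eq} gives
\[
 F_j^{(l)}(x+h)\ll\lambda^l(\lambda^{-1}+|h|)^\gamma,\qquad l=0,\dots,k+1 .
\]
Let $P_j$ be the Taylor polynomial of $F_j$ of degree $k$ at $x$. Then $P=\sum P_j$ converges. For $\lambda|h|\le1$ one has $F_j(x+h)-P_j(h)\ll(\lambda|h|)^{k+1}\lambda^{-\gamma}$. For $\lambda|h|>1$ one has $P_j(h)\ll(\lambda|h|)^k\lambda^{-\gamma}$ and $F_j(x+h)\ll\min(|h|^\gamma,N^{1-p})$. Summation gives $F(x+h)-P(h)\ll|h|^\gamma\log(1/|h|)$.
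\end{proof}

Next comes a smooth form of van der Corput's transformation. Let $S^*$ be defined like $S$, with $q'$ in place of $q$. For $N,x>0$ put
\begin{equation}\label{NM-eq}
 M=qxN^{q-1},\qquad X=NM .
\end{equation}
These relations are symmetric, for $N=q'x^*M^{q'-1}$ and $X=qxN^q=q'x^*M^{q'}$. The dual of a weight is
\[
 w^*(v)=(q'-1)^{1/2}v^{q'/2-1}w(v^{q'-1}).
\]
One checks that $\|w^*\|_2=\|w\|_2$, and that the same operation for $q'$ takes $w^*$ back to $w$.

\begin{lem}\label{dual-lem}
Let $w$ run through a bounded family. There is a bounded family of weights $W=W_{w,X}$ such that, for all fixed $A,c>0$,
\begin{equation}\label{dual-eq}
 S_w(N,x)=\overline{S^*_W(M,x^*)}+O\big(N^{1/2}(1+X)^{-A}\big)
\end{equation}
uniformly for $N\ge c$ and $x>0$. If $w$ is real, then $W=e(-\frac18)w^*+O(1/X)$ uniformly.
\end{lem}

\begin{proof}
Poisson's formula gives $S_w(N,x)=N^{1/2}\sum_{m\in\mathbb Z}I(m/M)$, where
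\[
 I(v)=\int w(u)\,e\big(X(u^q/q-uv)\big)\,du .
\]
Take a weight $\zeta$ that equals $1$ near all the points $u^{q-1}$ with $u$ in the supports of the $w$. On the support of $1-\zeta$, integration by parts gives $I(v)\ll(1+X+X|v|)^{-B}$ for every $B$. Since $X|m/M|=N|m|$, the part $(1-\zeta)I$ contributes only to the error in \eqref{dual-eq}.

On the support of $\zeta$ substitute $u=v^{q'-1}z$. With $\phi(z)=z^q/q-z+1/q'$, define $W$ by
\[
 \overline{W(v)}=X^{1/2}\zeta(v)e(Xv^{q'}/q')I(v)
 =X^{1/2}\zeta(v)v^{q'-1}\int w(v^{q'-1}z)\,e\big(Xv^{q'}\phi(z)\big)\,dz .
\]
Then $\zeta I$ contributes exactly $\overline{S^*_W(M,x^*)}$. The only critical point of $\phi$ is $z=1$, where $\phi=0$ and $\phi''=q-1$. By stationary phase, $W$ is bounded and has the stated leading term. Differentiation in $v$ produces a factor $X\phi(z)$, which is removed by one integration by parts, because $\phi/\phi'$ is smooth. So all derivatives of $W$ are bounded as well.
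\end{proof}

\begin{cor}\label{dual-cor}
A point $x>0$ is $\gamma$-regular, or flat, for $(q,\alpha)$ if and only if $x^*$ is so for $(q',\alpha)$.
\end{cor}

\begin{proof}
The map $x\mapsto x^*$ is a diffeomorphism, and $N^q\asymp M^{q'}\asymp X$ locally uniformly in $x$. Now apply Lemma~\ref{dual-lem} for $q$ and for $q'$.
\end{proof}

The numbers $Q$, $\eta$, $\theta$ are the same for $(q,\alpha)$ and $(q',\alpha)$, and $F(-x)=\overline{F(x)}$. So in the study of regular or flat points $x\ne0$, \emph{one may assume that $q=Q\ge2$ and $x>0$}. At the origin $S_w(N,0)\asymp N^{1/2}$ if $\int w\neq0$, so $0$ can be $\gamma$-regular only for $\gamma<\alpha$.

\section{Mean squares at a single point}\label{point-sect}

Fix an even function $\psi\in C_0^\infty(\,]-1,1[\,)$ with $\psi\ge0$ and $\int\psi=1$, such that $\hat\psi$ is positive and decreasing on $[0,\infty[\,$. Then $\psi(0)>0$. (One can take $\psi(s)=-c\psi_1'(s)/s$, where $\psi_1$ is the convolution square of an even bump function decreasing on $[0,\infty[\,$. Indeed, then $\hat\psi'(\xi)=-4\pi^2c\,\xi\hat\psi_1(\xi)$.)

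For a parameter $L\ge1$, consider the local mean square
\begin{equation}\label{V-eq}
 V(N,x)=\int|S_w(N,x+sLN^{-q})|^2\psi(s)\,ds=d(N)+D(N,x).
\end{equation}
Here $d(N)=N^{-1}\sum|w(n/N)|^2=\|w\|_2^2+O(1/N)$ is the diagonal part, while
\begin{equation}\label{D-eq}
\begin{gathered}
 D(N,x)=\sum_{m\ne n}c_{mn}\,e\big((m^q-n^q)x\big),\\
 c_{mn}=\frac1N\,w\Big(\frac mN\Big)\overline{w\Big(\frac nN\Big)}\,
 \hat\psi\Big(L\,\frac{m^q-n^q}{N^q}\Big).
\end{gathered}
\end{equation}
Since $|m^q-n^q|\asymp|m-n|N^{q-1}$ on the supports, $c_{mn}\ll N^{-1}(1+|m-n|L/N)^{-A}$ for every $A$. Hence, for all $q>1$, $N>0$ and uniformly on bounded families,
\begin{equation}\label{triv-eq}
 |D|\le\sum_{m\neq n}|c_{mn}|\ll N/L,\qquad V\ll1+N/L .
\end{equation}

To obtain $D\to0$ for smaller $L$, two published estimates are used. Let $I$ be an interval of length $O(N)$, and put $\kappa=1/(k(k-1))$. If $k\ge3$ and $|\phi^{(k)}|\asymp\lambda$ on $I$, then by Heath-Brown \cite[Thm.~1]{HB}
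\begin{equation}\label{HB-eq}
 \sum_{n\in I}e(\phi(n))\ll N^{1+\eps}\big(\lambda^\kappa+N^{-\kappa}+N^{-2\kappa}\lambda^{-2\kappa/k}\big).
\end{equation}
If $\phi$ is a polynomial of degree $k\ge2$, with leading coefficient within $r^{-2}$ of a reduced fraction $a/r$, then
\begin{equation}\label{Weyl-eq}
 \sum_{n\in I}e(\phi(n))\ll N^{1+\eps}\big(r^{-1}+N^{-1}+rN^{-k}\big)^\kappa .
\end{equation}
This is Weyl's inequality for $k=2$, and \cite[Thm.~5]{Bou} for $k\ge3$.

\begin{prop}\label{short-prop}
Let $q\ge2$ and $x>0$, and suppose that $q\notin\N$ or $x\notin\mathbb Q$. For $L=N^{1-\eta}$, one has $D(N,x)\to0$ along a sequence $N\to\infty$.
\end{prop}

\begin{proof}
Write $m=n+j$ and $\phi_j(u)=x((u+j)^q-u^q)$. The terms with $|j|>N^{\eta+\eps}$ are negligible. For fixed $j$, the total variation of $n\mapsto c_{n+j,n}$ is $O(1/N)$, because $\phi_j$ is monotone. By partial summation it suffices to find $\sigma>\eta$ such that, for small $\eps$,
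\begin{equation}\label{suff-eq}
 \sum_{n\in I}e(\phi_j(n))\ll N^{1-\sigma+\eps},\qquad 1\le j\le N^{\eta+\eps},
\end{equation}
for all intervals $I$ on which $n\asymp N$.

Let $q\notin\N$, and take $k=\lceil q\rceil+1$. Then $|\phi_j^{(k)}|\asymp\lambda=jN^{q-1-k}$, and $N^{-3}\le\lambda\le N^{-1}$. So \eqref{HB-eq} gives \eqref{suff-eq} with $\sigma=\kappa\min(1,2-6/k)$. This equals $\frac1{24}$ for $k=4$ and $\frac1{25}$ for $k=5$, and it exceeds $(q+2)^{-2}$ for $k\ge6$. In each case $\sigma>\eta$.

Let $q\in\N$ and $x\notin\mathbb Q$. If $b$ is the denominator of a convergent of $qx$, then $lqx$ has distance at least $1/(2b)$ from $\mathbb Z$ for $0<l<b$. The polynomial $\phi_j$ has degree $k=q-1$ and leading coefficient $jqx$. For $q=2$ take $N=b^2$; the geometric sum in \eqref{suff-eq} is then $O(N^{1/2})$. For $q\ge3$ take $N=b$. Dirichlet's theorem gives a reduced fraction $a/r$ with $r\le2N$ and $|rjqx-a|<1/(2N)$. Then $rj\ge N$, so \eqref{Weyl-eq} yields the bound $N^{1+\eps}(j/N)^\kappa$. This proves \eqref{suff-eq} with $\sigma=\kappa/2$ if $q=3$, and with $\sigma=\kappa(1-2\eta)$ if $q\geq4$. Both exceed $\eta$.
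\end{proof}

It follows that the points of $G_q$ are separated from all others by a gap in the H\"older exponent:

\begin{thm}\label{Hoelder-thm}
For all $p>1$, $q>1$,
\[
 H(x)\le\frac{Q\alpha}{Q-1+\eta}\quad\text{for }x\notin G_q,\qquad
 H(x)\le\frac{Q\alpha}{Q-1}\quad\text{for }x\in G_q .
\]
The second bound is an equality if $p\ge q/2$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{Hoelder-thm} and of Theorem~\ref{main-thm}\,{\rm(iii), (iv)}]
The origin was treated after Corollary~\ref{dual-cor}, so let $q\ge2$ and $x>0$. Fix a weight $w\ge0$, $w\ne0$. For $1\le L\ll N$, the definitions give
\begin{equation}\label{Vup-eq}
 V^{1/2}\ll N^{q\alpha}(LN^{-q})^\gamma\ \text{ if $x$ is $\gamma$-regular},\qquad
 V^{1/2}=o(LN^{-\theta})\ \text{ if $x$ is flat}.
\end{equation}
For $L=CN$ with $C$ large, \eqref{triv-eq} shows that $V\gg1$. So $\gamma\le q\alpha/(q-1)$, and flatness implies $\theta<1$. This proves (iv). In the situation of Proposition~\ref{short-prop} one may take $L=N^{1-\eta}$ along a sequence. Then $\gamma\le q\alpha/(q-1+\eta)$, and flatness implies $\theta<1-\eta$.

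It remains to consider $q\in\N$ and $x=a/r$. Put $T_m=\sum_{n=1}^re((an^q+mn)/r)$ and $B=N^{q-1}|h|$. Poisson's formula gives
\[
 S_w(N,x+h)=\frac{N^{1/2}}r\sum_{m\in\mathbb Z}T_m\int w(u)\,e\big(N(\pm Bu^q-mu/r)\big)\,du .
\]
If $B\le c$ with $c$ small, the terms with $m\ne0$ add up to $O(N^{-A})$. For $T_0\ne0$ this gives $|S_w(N,x)|\asymp N^{1/2}$, so $\gamma$-regularity forces $\gamma<\alpha$. In particular $x$ is not flat when $\theta\ge0$.

Finally let $T_0=0$, and let $w$ run through any bounded family. Then $S_w(N,x+h)\ll N^{-A}$ for $B\le c$. For $B>c$ there are $O(B)$ integrals with $|m|\ll B$, each $O((NB)^{-1/2})$ by the second derivative test, and the others are negligible. So then $S_w(N,x+h)\ll B^{1/2}$. For $\gamma=q\alpha/(q-1)$, the right-hand side of \eqref{reg-eq} is $(N^{-1}+B)^\gamma$. Hence $x$ is $\gamma$-regular provided $\gamma\ge\frac12$. In the original parameters this condition reads $p\ge q/2$. Moreover $\gamma>1$ precisely when $\theta<1$, and then Lemma~\ref{micro-lem} shows that $f$ is differentiable on $G_q$.
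\end{proof}

\section{Averaging by Gaussians}\label{gauss-sect}

For most $x$, the off-diagonal part $D$ is small as soon as $L$ is much larger than $\log N$:

\begin{thm}\label{var-thm}
Let $q>1$, and let $w\ge0$ be a weight. For $1\le L\le N$, $\rho\ge LN^{1-q}$ and $x_0\in\R$,
\begin{equation}\label{var-eq}
 \frac1\rho\int D(N,x)^2\exp\Big(-\pi\frac{(x-x_0)^2}{\rho^2}\Big)dx
 \ll\frac1L\Big(\log2N+\frac{N^{2-q}}\rho\Big).
\end{equation}
The implied constant depends only on $q$, $w$ and $\psi$.
\end{thm}

Note that $D$ is real and even, and that $c_{mn}\ge0$. So the left-hand side is largest for $x_0=0$, where it equals
\begin{equation}\label{pos-eq}
 \sum_{m\ne n}\ \sum_{m'\ne n'}c_{mn}c_{m'n'}\exp\big(-\pi\rho^2(m^q-n^q-m'^{\,q}+n'^{\,q})^2\big).
\end{equation}
This decreases with $\rho$. As in \cite{RS}, such a monotonicity will be alternated with duality. The new point is to average over \emph{both} $N$ and $M$ with a product of Gaussians. Then the monotonicity holds in either variable with constant $1$, and each doubling of the scale costs only an additive term.

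\begin{proof}
Fix $L\ge1$; all constants below are independent of $L$. Let $V^*$, $D^*$ be formed as in \eqref{V-eq} from $q'$, $w^*$ and the same $L$. In accordance with \eqref{NM-eq}, put
\[
 \cD(N,M)=D\Big(N,\frac M{qN^{q-1}}\Big),\qquad
 \cD^*(N,M)=D^*\Big(M,\frac N{q'M^{q'-1}}\Big).
\]
Let $\nu_\sigma$ be the probability measure $2\sigma^{-1}\exp(-\pi t^2/\sigma^2)\,dt$ on $]0,\infty[\,$, and set
\[
 J(\sigma,\tau)=\iint\cD(N,M)^2\,d\nu_\sigma(N)\,d\nu_\tau(M).
\]
Define $J^*(\sigma,\tau)$ in the same way from $\cD^*$. By \eqref{pos-eq},
\begin{equation}\label{mono-eq}
 J\text{ decreases with }\tau,\qquad J^*\text{ decreases with }\sigma .
\end{equation}
Fix $c\in\,]0,1[\,$ so small that $w$, $w^*$ and the weights $W$ which Lemma~\ref{dual-lem} associates with them are supported in $]0,1/(2c)[\,$. Let $K$ and $K^*$ be the parts of $J$ and $J^*$ that come from $\Omega=\{N>c,\ M>c\}$.

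\smallskip
\emph{$1^\circ$ The complement of $\Omega$.} For $N\le c$ one has $\cD=0$. For $N>c$ the claim is that
\begin{equation}\label{strip-eq}
 \int_0^c\cD(N,M)^2\,dM\ll N/L .
\end{equation}
If $N\le qL/c$, this follows from \eqref{triv-eq}. Otherwise, the points $x+sLN^{-q}$ in \eqref{V-eq} correspond to the values $M'=M+qsL/N\in[-2c,2c]$. For these the dual sum in \eqref{dual-eq} is empty, so $|S_w|\ll N^{1/2}(1+N|M'|)^{-1}$. (Negative $M'$ are covered by conjugation.) Hence $\int_0^cV\,dM\ll1$, and so $\int_0^c|\cD|\,dM\ll1$. Together with $|\cD|\ll N/L$ this proves \eqref{strip-eq}. The same applies to $\cD^*$, and therefore
\begin{equation}\label{JK-eq}
 K\le J\le K+\frac{C\sigma}{L\tau},\qquad K^*\le J^*\le K^*+\frac{C\tau}{L\sigma}.
\end{equation}

\smallskip
\emph{$2^\circ$ Duality on $\Omega$.} It will be shown that
\begin{equation}\label{DD-eq}
 |\cD-\cD^*|\ll\min(1,L/X)+1/N+1/M\qquad\text{on }\Omega .
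\end{equation}
Put $\delta=L/X$, and let $\delta_0>0$ be a small constant. If $\delta\ge\delta_0$, then $N,M\ll L$, so $\cD$ and $\cD^*$ are both $O(1)$ by \eqref{triv-eq}.

Let $\delta<\delta_0$ and $|s|\le1$. The point $x_s=x+sLN^{-q}=x(1+q\delta s)$ has dual length $\mu M$ with $\mu=1+q\delta s$. Its dual point is
\[
 x_s^*=x^*\mu^{-q'/q}=x^*-tLM^{-q'},
\]
where $t=t(s)$ satisfies $t(0)=0$ and $t'(s)=1+O(\delta)$. By Lemma~\ref{dual-lem},
\[
 |S_w(N,x_s)|=|S^*_{w_\mu}(M,x_s^*)|+O(M^{1/2}/X),\qquad w_\mu(v)=\mu^{-1/2}w^*(v/\mu).
\]
Put $R=(1+M/L)^{1/2}$. Since $\psi(0)>0$, \eqref{triv-eq} implies that, for $W$ in any bounded family,
\begin{equation}\label{R-eq}
 \int_{-2}^2|S^*_W(M,x^*-tLM^{-q'})|^2\,dt\ll R^2 .
\end{equation}
Moreover $|S^*_{w_\mu}-S^*_{w^*}|\le\int_{|\lambda-1|\le q\delta}|S^*_{\partial_\lambda w_\lambda}|\,d\lambda$. By Minkowski's inequality and \eqref{R-eq}, it follows that
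\[
 V(N,x)^{1/2}=\Big(\int|S^*_{w^*}(M,x_s^*)|^2\psi(s)\,ds\Big)^{1/2}+O\big(\delta R+M^{1/2}/X\big).
\]
As $\psi(s)\,ds=(\psi(t)+O(\delta))\,dt$, the last integral equals $V^*(M,x^*)+O(\delta R^2)$, and it is $O(R^2)$. Squaring and using $R\ll M^{1/2}$, one finds
\[
 |V(N,x)-V^*(M,x^*)|\ll\delta R^2+RM^{1/2}/X\ll L/X+1/N .
\]
The diagonal parts differ by $O(1/N+1/M)$, because $\|w^*\|_2=\|w\|_2$. This proves \eqref{DD-eq}.

Now $\iint_\Omega\min(1,L/X)^2\,dN\,dM\ll L\log2L$. So \eqref{DD-eq} and the triangle inequality give
\begin{equation}\label{KK-eq}
 \big|K(\sigma,\tau)^{1/2}-K^*(\sigma,\tau)^{1/2}\big|\ll\Big(\frac{\log2L}\tau\Big)^{1/2}
 \qquad\text{for }\sigma\ge\tau\ge L .
\end{equation}

\smallskip
\emph{$3^\circ$ The initial scale.} As a function of $M$, $\cD$ has the frequencies $\xi_{mn}=(m^q-n^q)/(qN^{q-1})$. For fixed $j=m-n\ne0$ these have spacing $\gg1/N$. So for every $\xi\in\R$,
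\[
 \sum_{m\ne n}c_{mn}\exp\big(-\pi L^2(\xi-\xi_{mn})^2\big)
 \ll\frac1N\sum_{j\ne0}\Big(1+\frac{|j|L}N\Big)^{-2}\Big(1+\frac NL\Big)\ll\frac1L\Big(1+\frac NL\Big).
\]
With \eqref{triv-eq} this gives $\int\cD^2\,d\nu_L(M)\ll NL^{-2}(1+N/L)$. Hence $K(L,L)\le J(L,L)\ll1/L$.

\smallskip
\emph{$4^\circ$ Iteration.} By \eqref{mono-eq} and \eqref{JK-eq},
\[
 K(2\tau,2\tau)\le K(2\tau,\tau)+2C/L,\qquad K^*(2\tau,\tau)\le K^*(\tau,\tau)+C/L .
\]
Between these inequalities one passes from $K$ to $K^*$ and back by \eqref{KK-eq}. Since $((a+b)^2+t)^{1/2}\le(a^2+t)^{1/2}+b$ for $a,b,t\ge0$, induction gives for $\tau=2^iL$
\[
 K(\tau,\tau)^{1/2}\le\Big(K(L,L)+\frac{3Ci}L\Big)^{1/2}+O\Big(\sum_{l\ge0}\Big(\frac{\log2L}{2^lL}\Big)^{1/2}\Big)
 \ll\Big(\frac{\log2\tau}L\Big)^{1/2}.
\]
For $\sigma\ge\tau$ it follows that $K^*(\sigma,\tau)\le J^*(\tau,\tau)\ll L^{-1}\log2\tau$. One more use of \eqref{KK-eq} and \eqref{JK-eq} yields
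\begin{equation}\label{J-eq}
 J(\sigma,\tau)\ll L^{-1}(\log2\tau+\sigma/\tau),\qquad \sigma\ge\tau=2^iL .
\end{equation}

\smallskip
\emph{$5^\circ$ A single $N$.} Choose a weight $w_1\ge0$ with $w_1(u/\mu)\ge w(u)$ for $1\le\mu\le2$. Since $\hat\psi$ decreases, the coefficients $c_{mn}$ for $(w,N)$ are at most twice those for $(w_1,N_1)$ whenever $N\le N_1\le2N$. Let $\tau$ be the largest number $2^iL$ not exceeding $\min(N,\rho N^{q-1})$. Then $\tau/(qN_1^{q-1})\le\rho$. So \eqref{pos-eq} is at most $4\int\cD(N_1,M)^2\,d\nu_\tau(M)$, with $\cD$ formed from $w_1$. Integrate this over $N_1\in[N,2N]$ with respect to $\nu_N$, and apply \eqref{J-eq} for $w_1$ with $\sigma=N$. The result is \eqref{var-eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RS-thm}]
If $\delta>1/N$, three of the variables leave $O(\delta N)$ choices for the fourth. Otherwise one may assume $N^{-2}\le\delta\le1/N$, and there are $O(N^2)$ solutions with $n_1=n_3$ or $n_2=n_4$. Take $L=1$, $\rho=1/(\delta N^q)$ and $w\ge1$ on $[1,2]$. Each remaining solution contributes $\gg N^{-2}$ to \eqref{pos-eq}, which by Theorem~\ref{var-thm} is $\ll\log N+\delta N^2$.
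\end{proof}

\section{The exceptional set}\label{exc-sect}

The frequencies $n^q$ are separated by at least $1$, so the standard mean value inequality gives
\begin{equation}\label{Ing-eq}
 \int_y^{y+1}\Big|\sum a_ne(n^qx)\Big|^2dx\ll\sum|a_n|^2\qquad(y\in\R).
\end{equation}
For $p>q+\frac12$, the differentiated series therefore converges locally in $L_2$. Then $F$ is locally absolutely continuous, which proves Theorem~\ref{main-thm}\,(i). The converse rests on orthogonality over arbitrary measurable sets.

\begin{prop}\label{set-prop}
Let $q\ge2$, let $w\ge0$ be a weight, and let $Y\subset\R$ be bounded and measurable. Along some sequence $N\to\infty$ one has, uniformly for $|a_n|\le w(n/N)$,
\[
 \frac1N\int_Y\Big|\sum a_ne(n^qx)\Big|^2dx=\frac{|Y|}N\sum|a_n|^2+o(1).
\]
\end{prop}

\begin{proof}
For $l\in\mathbb Z$, let $\mu_l$ be the sum of $N^{-1}w(m/N)w(n/N)$ over $m\ne n$ with $l\le m^q-n^q<l+1$. Then $\mu_l=0$ unless $N^{q-1}\ll|l|+1\ll N^q$. Given $R\ge1$, apply Theorem~\ref{var-thm} with $\rho=1$ and with $L$ the point of $[1,N]$ nearest to $N^q/R$. The factor $\hat\psi$ in \eqref{D-eq} is bounded below for the terms with $|l|\le R$, so \eqref{pos-eq} gives
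\begin{equation}\label{mu-eq}
 \sum_{|l|\le R}\mu_l^2\ll RN^{-q}\log2N .
\end{equation}
Let $b_l$ be the maximum of $|\widehat{1_Y}|$ on $[l,l+1]$. As $\widehat{1_Y}$ and its derivative lie in $L_2$, one has $\sum b_l^2<\infty$. The off-diagonal terms in the proposition are bounded by $\sum b_l\mu_l$.

Let $\beta_i^2$ be the sum of $b_l^2$ over $2^{i-1}<|l|\le2^i$, and take $N=2^{k/q}$ with $k$ large. By the Cauchy--Schwarz inequality and \eqref{mu-eq},
\[
 \sum_lb_l\mu_l\ll k^{1/2}\eps_k,\qquad \eps_k=\sum_{1\le i\le k+C}2^{(i-k)/2}\beta_i .
\]
Since $(\beta_i)\in\ell_2$, also $(\eps_k)\in\ell_2$. The harmonic series diverges, so $\liminf k\eps_k^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}\,{\rm(ii)}]
The map $x\mapsto x^*$ preserves null sets and Hausdorff dimension, so it suffices to bound the set of flat points for $q\ge2$. Fix a weight $w\ge0$, $w\ne0$. If $\theta\ge0$, then $\alpha\le1$, so $S_w(N,x)\to0$ at each flat point. If this happened on a set of positive measure, Egorov's theorem would give a bounded set $Y$ with $|Y|>0$ on which $S_w(2^{k/q},x)\to0$ uniformly. This contradicts Proposition~\ref{set-prop}, whose sequence is taken from the numbers $2^{k/q}$.

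Now let $0<\theta<1$, and put $L=N^\theta$, $r_N=N^{\theta-q}$. If $x$ is flat, then $S_w(N,x+h)\to0$ uniformly for $|h|\le2r_N$, since $q\alpha=q-\theta$. So $x$ lies in one of the sets
\[
 E_k=\big\{x: |D(N,y)|\ge\tfrac12\|w\|_2^2\ \text{ whenever } N\ge k,\ |y-x|\le r_N\big\},\qquad k\in\N .
\]
Let $N\ge k$, and let $I$ be an interval of length $N^{2-q}$. By Theorem~\ref{var-thm} with $\rho=|I|$, the $r_N$-neighbourhood of $E_k\cap I$ has measure $\ll|I|N^{-\theta}\log 2N$. Hence $E_k\cap I$ is covered by $O(N^{2-2\theta}\log 2N)$ intervals $I'$ of length $r_N=N^{\theta-2}|I|$. For $s>(2-2\theta)/(2-\theta)$ this means that
\[
 \sum|I'|^s=o(|I|^s)\qquad\text{for }N\to\infty .
\]
If $q=2$, then $|I|=1$, so $E_k$ has $s$-dimensional Hausdorff measure zero. If $q>2$, every short interval has length $N^{2-q}$ for some large $N$. The covering can then be repeated indefinitely, with the same conclusion.
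\end{proof}

Two consequences are worth recording.

\begin{cor}\label{Omega-cor}
If $q\ge2$ is real and $|a_n|=1$, then for almost every $x$
\[
 \limsup_{N\to\infty}N^{-1/2}\Big|\sum_{n\le N}a_ne(n^qx)\Big|\ge1 .
\]
\end{cor}

\begin{proof}
Otherwise there are $\lambda<1$ and a bounded set $Y$ with $|Y|>0$, on which the normalised sums are at most $\lambda$ for all large $N$. By Proposition~\ref{set-prop}, the part with $\eps N<n\le N$ has squared norm $(1-\eps)|Y|+o(1)$ in $L_2(Y)$ along a sequence. By \eqref{Ing-eq}, the part with $n\le\eps N$ has norm $O(\eps^{1/2})$. For small $\eps$ this is a contradiction.
\end{proof}

\begin{cor}
For all $p,q>1$ one has $H(x)\le(p-\frac12)/q$ almost everywhere. Equality holds almost everywhere if $p>(q+1)/2$.
\end{cor}

\begin{proof}
If $x$ is $\gamma$-regular with $\gamma>\alpha$, then $S_w(N,x)\to0$. After reduction to $q\ge2$, this was shown above to happen only on a null set.

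Conversely let $\frac12<\gamma<\alpha$, and put $\tilde w=u^qw$. Sobolev's inequality on intervals of length $N^{-q}$ gives
\[
 \sup_h\frac{|S_w(N,x+h)|^2}{(1+N^q|h|)^{2\gamma}}
 \ll\int\frac{(|S_w|^2+|S_{\tilde w}|^2)(N,x+zN^{-q})}{(1+|z|)^{2\gamma}}\,dz .
\]
By \eqref{Ing-eq}, the right-hand side has bounded integral over unit intervals. So for almost all $x$ it is $O(N^{2q(\alpha-\gamma)})$ for $N=2^j$, by the Borel--Cantelli lemma. This gives \eqref{reg-eq} for dyadic $N$ and for the countably many weights used in the proof of Lemma~\ref{micro-lem}, which is all that proof needs.
\end{proof}

\section{Almost linearly growing frequencies}\label{slow-sect}

For $0<q\le1$, Poisson's formula shows that $S_w(N,x)=O(N^{-A})$ locally uniformly outside a discrete set of $x$, so that $F_{p,q}$ is smooth there. Hence, for $1<p\le\frac32$, Theorem~\ref{main-thm} shows that $f$ is nowhere differentiable if and only if $q>1$. The examples in \cite{Joh} have slightly more than quadratic growth. In fact arbitrarily little more than linear growth suffices, and in that case the picture is complete.

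\begin{thm}\label{slow-thm}
Let $\varphi$ be a real $C^\infty$-function on $[n_0,\infty[\,$ with $\varphi'(u)\to\infty$. Suppose that $\ell(u)=u\varphi''(u)$ is positive and bounded, and that $u^k\ell^{(k)}(u)=o(\ell(u))$ for every $k\ge1$. For $p>1$, let $g$ be one of
\[
 \Phi(x)=\sum_{n>n_0}n^{-p}e(x\varphi(n)),\qquad\Re\Phi,\qquad\Im\Phi .
\]
Then for each $x\ne0$ one has $g\in C^\gamma(x)$ if and only if $\gamma<p-\frac12$. Moreover $g$ is nowhere differentiable if $p\le\frac32$, and $C^1$ on $\R\setminus\{0\}$ if $p>\frac32$.
\end{thm}

\begin{proof}
The assumptions imply that $\ell(N)=N^{o(1)}$, that $\varphi(N)=N^{1+o(1)}$, and that $\ell(Nu)/\ell(N)\to1$ in $C^\infty(\,]0,\infty[\,)$. By van der Corput's second derivative test, the sums of $e(x\varphi(n))$ over subintervals of $[N,2N]$ are $O(N^{1/2+\eps})$, locally uniformly for $x\ne0$. So the $k$th derivative of a dyadic block of $\Phi$ is $O(N^{k+1/2-p+\eps})$ for each $\eps>0$. Hence $\Phi$ is locally of H\"older class $C^\gamma$ on $\R\setminus\{0\}$ for all $\gamma<p-\frac12$.

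For the converse put $\lambda=N\varphi'(N)$ and $T=N\ell(N)$, and write
\[
 \varphi(Nu)=\varphi(N)+\lambda(u-1)+T\phi_N(u).
\]
Then $\phi_N(1)=\phi_N'(1)=0$, and $\phi_N''\to1/u$ in $C^\infty$. Since $(u\varphi'-\varphi)'=\ell$ is bounded and $\lambda/N\to\infty$, one has $\varphi(Nu)/\lambda\to u$ in $C^\infty$. Take $\hat\chi\ge0$ smooth and supported near $1$, with $\hat\chi(1)=1$. For large $N$, the weights $w_N(u)=u^{-p}\hat\chi(\varphi(Nu)/\lambda)$ form a bounded family. If $g\in C^\gamma(x)$, then as in Lemma~\ref{micro-lem}
\begin{equation}\label{slow-eq}
 N^{-p}\sum_nw_N(n/N)e(x\varphi(n))=\int\chi(z)\Phi(x-z/\lambda)\,dz\ll\lambda^{-\gamma}=o(N^{-\gamma}).
\end{equation}
For $x=0$ the sum is $\asymp N$. For $x>0$, let $N\to\infty$ through values for which $m_0=x\varphi'(N)$ is an integer. Up to a unimodular factor, the sum equals
\[
 N\sum_{m\in\mathbb Z}\int w_N(u)\,e\big(xT\phi_N(u)+(m_0-m)Nu\big)\,du .
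\]
If the support of $\hat\chi$ is small enough, then $x\ell(N)|\phi_N'|\le\frac12$ on the support of $w_N$. So the terms with $m\ne m_0$ add up to $O(1/N)$. By stationary phase, the remaining term has modulus $\sim N(xT)^{-1/2}\gg N^{1/2}$. In both cases \eqref{slow-eq} forces $\gamma<p-\frac12$. For $p\le\frac32$ this excludes $\gamma=1$, hence differentiability. Negative $x$ follow by conjugation.
\end{proof}

\begin{exmp}
The theorem applies to $\varphi(u)=u\log u$, where $\ell=1$. It applies also to $\varphi(u)=u\log\dots\log u$, with any number of logarithms. For instance,
\[
 \sum_{n\ge3}n^{-p}\sin(t\,n\log\log n)
\]
is nowhere differentiable for $1<p\le\frac32$, and continuously differentiable for $t\ne0$ when $p>\frac32$.
\end{exmp}

\section{Final remarks}\label{final-sect}

For $q=2$, the H\"older exponents are known at every point from the work of Duistermaat \cite{Dui} and Jaffard \cite{Jaf}. Gerver \cite{Ger03} analysed $q=3$ near the rationals, and obtained almost nowhere differentiability for $p\le2.212\ldots$ For integer $q$ in general, the closest work is that of Chamizo and Ubis \cite{CU07,CU14}. They determined the behaviour at rational points, where the line $p=q-\frac12$ appears, and they used mean squares to study non-differentiability and H\"older exponents. No novelty is claimed for the rational points, nor for Theorem~\ref{main-thm}\,(i) and (iv), when $q$ is an integer. To my knowledge, the exclusion of all irrational points above the line $p=q-\frac12$ in every degree is new, as is the treatment of all real $q$.

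Chen, Kerr, Maynard and Shparlinski \cite{CKMS} proved that the sums in Corollary~\ref{Omega-cor} are of order $N^{1/2}$ infinitely often for almost all $x$, when $q=3$ or $q\ge5$ is an integer. Their moment estimates also suffice for almost nowhere differentiability in these degrees. For $q=4$ they obtained the lower bound on a set of positive measure. For $q=2$ and for non-integer $q$ they obtained it on sets of positive dimension. Corollary~\ref{Omega-cor} gives it on a set of full measure for all real $q\ge2$.

The duality in Lemma~\ref{dual-lem} is van der Corput's. For $n\log n$ it goes back to Hardy and Littlewood \cite{HL}, and for Dirichlet series it was developed by Kaczorowski and Perelli \cite{KP}. Its iteration in a counting problem is due to Robert and Sargos \cite{RS}, and Huang \cite{Hua} used a related scheme for rational points near hypersurfaces. Those iterations lose a constant factor at each step, which \eqref{mono-eq} avoids.

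One question is not settled here. It is natural to expect that $E=G_q$ throughout the strip $0\le\theta<1$, so that $p_*(q)=q+\frac12$ whenever $Q\notin\N$. For $0\le\theta<1-\eta$, Theorem~\ref{main-thm} only bounds the size of $E$. For example, for $\sum n^{-q}\sin(2\pi n^qx)$ with $q>2$ it gives Hausdorff dimension at most $\frac23$, whereas for $1<q\le\frac32$ it shows that this direct analogue of Riemann's function is nowhere differentiable. The value of $\eta$ has not been optimised, but reaching the whole strip by the present method would require square-root cancellation in \eqref{D-eq} at every individual point.

\end{document}
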